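\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\chG}{{\check G}}
\newcommand{\chH}{{\check H}}
\newcommand{\oX}{\mathring X}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\PH}{\mathbf P_{\mathcal H}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fus}{\circledast}
\newcommand{\hl}{h^{\leftarrow}}
\newcommand{\hr}{h^{\rightarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
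\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title{Surgery of quasimaps and Langlands duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine variety on which a connected reductive complex group $G$ acts with a dense orbit. For spherical $X$, Gaitsgory and Nadler identified a category $\bQ(Z)$ of perverse sheaves on the space of meromorphic quasimaps into $X$ with the tensor category of representations of a connected reductive subgroup $\chH$ of the dual group. We give a short proof of their theorem by cutting and regluing quasimaps along circles. The proof needs no geometric fiber functor, and it does not use that $X$ is spherical.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

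Let $G$ be a connected reductive group over $\BC$, with dual group $\chG$, and let $X$ be an affine $G$-variety with a dense orbit $\oX\simeq G/S$. Fix a smooth connected projective curve $C$. Consider $G$-bundles on $C$ with a section of the associated $X$-bundle, where the section lies generically in $\oX$ and may have a pole at one marked point. They form the space $Z$ of meromorphic quasimaps. Representations of $\chG$ act on sheaves on $Z$ by Hecke operators at the marked point. Applying them to a basic intersection cohomology sheaf gives a functor $\Conv$, whose values generate a category $\bQ(Z)$.

The main theorem of Gaitsgory and Nadler \cite{GN} says that, for spherical $X$, this is the tensor category of representations of a connected reductive subgroup of $\chG$. Their proof has three large ingredients. The theory of Luna and Vust \cite{LV} stratifies $Z$. A local model, in the style of the Zastava spaces of \cite{FM}, determines the simple objects and shows that they factorize. Finally, a fiber functor is extracted from nearby cycles along the degeneration of $X$ to a horospherical variety, using the calculations of the companion paper \cite{GN2}.

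We use none of these. Away from finitely many points, a quasimap is just an $S$-bundle. In the classical topology one can therefore cut out discs around these points and glue them into another curve. We show that the stalks of our sheaves depend only on the discs, and this is enough to fuse morphisms. Fusion produces a commutative algebra with an action of $\chG$, and $\chH$ is the stabilizer of a point of its spectrum.

\medskip

The category $\bQ(Z)$, and the plan of multiplying its objects by letting marked points collide, are due to \cite{GN}, which builds on \cite{MV}. The principle that singularities of mapping spaces are local on the curve goes back to \cite{FM,GK,D}, and is applied to intersection complexes in \cite{BNS,SW}. Our surgery is an analytic form of it. The algebra is obtained by acting with the regular representation of $\chG$, as in \cite{ABG} and in the Plancherel algebra of \cite{BZSV}. The idea of finding a subgroup without first having a fiber functor comes from Bezrukavnikov \cite[Proposition 1]{B}.

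We know of no other proof of the theorem for general spherical $X$. Real groups and symmetric varieties are treated in \cite{N,CN}. The dual group of \cite{SV,KS} is constructed from root data rather than from sheaves.

\subsection{Summary}

We prove the following. For spherical $X$ it contains the main theorem of \cite[Sect.~1.2]{GN}.

\begin{thm}\label{main}
Let $X$ be an affine $G$-variety with a dense orbit. Fusion makes $\bQ(Z)$ a tensor category and $\Conv$ a tensor functor. There are a connected reductive subgroup $\chH\subset\chG$ and a tensor equivalence
$$\bQ(Z)\simeq\Rep(\chH)$$
which takes $\Conv$ to the restriction functor.
\end{thm}

The tensor structure is canonical, and $\chH$ is determined up to conjugacy. The paper \cite{GN} also labels the simple objects by valuations and identifies a maximal torus of $\chH$. We neither use nor reprove these additional results.

There are three geometric steps. First, the sheaves $\Conv(V)$ and the morphisms between them depend only on germs of quasimaps. Second, $\pi_0(S)$ acts trivially on the multiplicity space of the basic sheaf. We see this by moving to an elliptic curve, where a nontrivial action would contradict a vanishing of cohomology. Third, the $n$th fusion power of an object with a pole has a pole of order at least $n$. We see this by the substitution $t\mapsto t^n-s^n$. The first step gives the tensor structure, the second gives the reductive group, and the second and third together show that it is connected.

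\part{Main constructions}

In this part we prove Theorem \ref{main}, granting four propositions whose proofs make up Part 2. Sects.~\ref{s:qm} and \ref{s:conv} recall the definitions. Sect.~\ref{s:loc} states the four propositions. Sect.~\ref{s:fus} constructs the fusion product, and Sect.~\ref{s:tan} constructs $\chH$.

Sheaves are constructible, with complex coefficients, in the classical topology. Direct sums are allowed to be locally finite. A \emph{curve} is smooth and projective, but need not be connected. We put $\Gamma=\pi_0(S)$.

\section{Quasimaps}\label{s:qm}

\subsection{Definition}

For a curve $C'$ and a finite set $I$, let $Z_I(C')$ classify triples $z=(c_I,\CP,\sigma)$. Here $c_I\in C'^I$ is a collection of \emph{marked points}, $\CP$ is a $G$-bundle on $C'$, and $\sigma$ is a section of $\CP\times^GX$ away from the marked points which lies in $\oX$ on a dense open subset.

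A \emph{defect} of $z$ is an unmarked point at which $\sigma$ leaves $\oX$. The marked points and the defects form the finite \emph{singular set} $\Sing(z)$. We call $z$ \emph{clean} if its marked points are distinct and it has no defects.

Outside $\Sing(z)$ the quasimap amounts to an $S$-bundle. This induces the \emph{generic $\Gamma$-bundle}, and $z$ is \emph{untwisted} if the latter is trivial. We write $Z$ for the space with one marked point on $C$, and $'Z$ for its untwisted locus.

Embed $X$ as a closed subvariety of a representation of $G$, so that poles have an order. Bounding the poles by $N\sum c_i$ gives an algebraic stack locally of finite type. We always work in such a stack with $N$ large, and smoothness of a map to $Z_I(C')$ refers to it.

The smooth stack $\Bun_S(C')$ is open in $Z_\emptyset(C')$. When there is one marked point, we call $C'\times\Bun_S(C')$ the \emph{basic stratum}.

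\subsection{Generic-Hecke equivariance}

A \emph{generic-Hecke modification} is an isomorphism between two quasimaps defined outside finitely many points, none of which is singular for either. A \emph{smooth correspondence} is a stack carrying a family of such modifications, both of whose projections to $Z$ are smooth.

An \emph{equivariant} perverse sheaf on $Z$ is equipped with an isomorphism between its two pullbacks to each smooth correspondence, subject to the compatibilities of \cite[Sect.~2.3]{GN}. Pullbacks are shifted so as to be perverse. These sheaves form an abelian category $\PH(Z)$. We need only know that its morphisms and subobjects are those of the underlying perverse sheaves which respect the given isomorphisms.

\section{Convolution}\label{s:conv}

\subsection{Satake sheaves}

Let $V_I=(V_i)_{i\in I}$ be finite-dimensional representations of $\chG$. The geometric Satake equivalence \cite{MV} gives a sheaf $\CA(V_I)$ on the stack of modifications of $G$-bundles at $c_I$. We normalize it to be perverse on the affine Grassmannian fibers.

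It is universally locally acyclic (ULA) over $C'^I$. Over distinct points it is an exterior product of semisimple $G(\CO)\rtimes\Aut(\CO)$-equivariant perverse sheaves, where $\CO=\BC[[t]]$. Its restriction to a diagonal is the sheaf attached to the corresponding tensor products, and these identifications are associative. All of this depends only on the formal neighborhood of the marked points, also when that neighborhood varies in a family.

Exchanging two marked points induces on the diagonal the flip $V\otimes W\to W\otimes V$, except that there is a sign when the central element $(2\rho)(-1)$ acts by $-1$ on both $V$ and $W$. As usual, we remove the sign by tensoring the sheaves of such representations with an odd line. Cohomology groups are accordingly super vector spaces.

\subsection{Convolution of sheaves}

Let $\delta$ be the intersection complex of the closure of $\Bun_S(C')$ in $Z_\emptyset(C')$, shifted on each component so that it restricts to the constant sheaf $\BC$ in degree zero on $\Bun_S(C')$.

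Let $\widetilde Z_I$ classify a quasimap together with a modification of its $G$-bundle at $c_I$, lying in the support of $\CA(V_I)$, after which $\sigma$ has no poles. The original and the modified quasimap give maps
$$Z_I(C')\xleftarrow{\ \hl\ }\widetilde Z_I\xrightarrow{\ \hr\ }C'^I\times Z_\emptyset(C').$$
The first is projective, and the second is a twisted family of Schubert varieties. Put
$$K(V_I)=\hl_*\bigl((\hr)^*\delta\otimes\CA(V_I)\bigr),\qquad P(V_I)=\bigoplus_j{}^pH^jK(V_I).$$
We record four standard facts.

\smallskip\noindent
(K1) The complex $K(V_I)$ is the sum of its shifted perverse cohomology sheaves, and
$$P(V_I)=\bigoplus_Y\IC(Y,L_Y),$$
with $Y$ irreducible and $L_Y$ a semisimple local system on a dense open subset of $Y$. These are the decomposition and relative hard Lefschetz theorems \cite{BBD}. They apply because quasi-compact open substacks are quotients of schemes by connected groups, and a determinant line bundle is ample for $\hl$. We call the $Y$ the \emph{supports}.

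\smallskip\noindent
(K2) The complex $K(V_I)$ is ULA over $C'^I$, since $\hl$ is proper. Hence so is every summand of $P(V_I)$. In particular no support lies over a diagonal. Restriction of ULA perverse sheaves to a diagonal is exact up to a shift (see \cite{BG}), so it takes $P(V_I)$ to the sheaf $P$ attached to the tensor products.

\smallskip\noindent
(K3) On a disjoint union of curves, $K(V_I)$ is the exterior product of the complexes attached to the pieces.

\smallskip\noindent
(K4) On the support of $K(V_I)$, the generic $\Gamma$-bundle extends over the whole curve and is locally constant in $z$. Indeed, its monodromy along a loop missing $\Sing(z)$ is unchanged when $z$ is moved slightly or modified at the marked points, and on $\Bun_S$ it is trivial along contractible loops.

\smallskip
Write $\bH_z=\bH_z(V_I)$ for the total cohomology of the stalk of $P(V_I)$ at $z$. It is the associated graded of $H^*(K(V_I))_z$ for the perverse filtration, and takes its parity from there.

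\subsubsection{Image category}
By (K4), the untwisted part of $P(V)$ on $Z$ is a direct summand. It is the sheaf $\Conv(V)$ of \cite{GN}, since our shifts of $\delta$ disappear in the sum over $j$. Its equivariant structure is induced by the identity of the constant sheaf on $\Bun_S$.

\begin{defn}
The category $\bQ(Z)\subset\PH(Z)$ is the full subcategory of direct summands of the objects $\Conv(V)$.
\end{defn}

In the introduction of \cite{GN}, subquotients are used in place of summands. We show in Sect.~\ref{s:subq} that this gives the same category.

\section{Locality}\label{s:loc}

\subsection{Matches}

Let $(T,0)$ be a germ of a complex analytic space, possibly nonreduced. By GAGA, a $T$-point of $Z_I(C')$ is the same as a holomorphic family of quasimaps.

\begin{defn}
Let $z$ and $z'$ be families over $T$ on curves $C'$ and $C''$. A \emph{match} $\phi:z\to z'$ is an isomorphism over $T$ from the germ of $C'\times T$ along $\Sing(z_0)\times\{0\}$ to the germ of $C''\times T$ along $\Sing(z'_0)\times\{0\}$, together with an identification of the marked points, bundles and sections on these germs. It is \emph{bismooth} if both maps $T\to Z_I(C')$ and $T\to Z_I(C'')$ are smooth.
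\end{defn}

For example, a smooth chart of a smooth correspondence carries a bismooth match.

We use Grauert's theorem \cite{Gr}: \emph{topologically isomorphic holomorphic principal bundles on a Stein space are holomorphically isomorphic}. (If the space has nilpotents, lift the isomorphism from its reduction by Cartan's Theorem B.) In particular, an $S$-bundle on an open Riemann surface is trivial as soon as its $\Gamma$-bundle is.

Suppose we are given quasimap data on some discs, nonsingular and with trivial $\Gamma$-bundle near their boundaries. We can embed the discs disjointly in any curve, trivialize the $S$-bundle near the boundaries, and glue in the trivial $S$-bundle outside. The result is an untwisted quasimap. We call this \emph{capping}. By (K4), it applies to the germ at any singular point of a quasimap in the support of $K(V_I)$.

\subsection{Transport}

The next two propositions are proved in Sect.~\ref{s:surg}.

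\begin{prop}\label{transport}\hfill

\noindent{\em(1)} A match over $T_0$ extends to a bismooth match over a germ $T$ containing $T_0$ as a closed subspace.

\noindent{\em(2)} A bismooth match determines an isomorphism $\theta$ between the two pullbacks of $K(V_I)$, and hence between those of $P(V_I)$. For a smooth correspondence, this is the equivariant structure.

\noindent{\em(3)} The even isomorphism $\tau_\phi:\bH_z\to\bH_{z'}$ which $\theta$ induces at a point of $T$ depends only on the match $\phi:z\to z'$ at that point.

\noindent{\em(4)} The maps $\tau_\phi$ are natural in $V_I$. They are compatible with composition of matches, disjoint unions of curves, permutations of $I$, restriction to diagonals, and forgetting a marked point which carries the trivial representation.
\end{prop}

We call $\tau_\phi$ the \emph{transport}. By (1)--(3) it is continuous: in any holomorphic family of matches, the transports form an isomorphism between the pullbacks of the total cohomology sheaves of $P(V_I)$.

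\begin{prop}\label{clean}
The general point of every support of $P(V_I)$ is clean.
\end{prop}

This allows us to construct morphisms stalk by stalk.

\begin{lem}\label{glue}
Suppose we are given maps $f_z:\bH_z(V_I)\to\bH_z(W_I)$ for all clean $z$. Suppose that on a smooth analytic chart around each clean point they are induced by a morphism of perverse sheaves. Then they are induced by a unique morphism $P(V_I)\to P(W_I)$. The same holds for subspaces of $\bH_z(V_I)$ and perverse subsheaves.
\end{lem}

\begin{proof}
A morphism between sums of sheaves $\IC(Y,L_Y)$ is the same as a collection of morphisms between the local systems $L_Y$, on dense open subsets of the $Y$. This is true both globally and on an analytic chart. By Proposition \ref{clean} we may take these open subsets to consist of clean points. There $L_Y$ is a summand of a cohomology sheaf, and the $f_z$ define the required morphisms of local systems. The resulting morphism agrees with the one given on each chart, because the two agree at general points of the supports. For subsheaves, use local subsystems of the $L_Y$.
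\end{proof}

We call a morphism, or a subsheaf, \emph{local} if its stalks are compatible with transport along all matches of clean points. It is then compatible with every transport. Indeed, its two pullbacks along a bismooth match agree at clean points, and so agree everywhere.

\subsection{Relation to Hecke equivariance}

The following is proved in Sect.~\ref{s:hecke}.

\begin{prop}\label{hecke}
A morphism $\Conv(V)\to\Conv(W)$, or a perverse subsheaf of $\Conv(V)$, is equivariant if and only if it is local on $'Z$.
\end{prop}

Since transport is even, the even and odd parts of an equivariant morphism are again equivariant.

\subsection{The basic part}

The \emph{basic part} of $P(V)$ or $\Conv(V)$ is the sum of the terms $\IC(Y,L_Y)$ for which the general point of $Y$ lies in the basic stratum. Write $\one$ for the trivial representation. The following is proved in Sect.~\ref{s:basic}.

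\begin{prop}\label{basic}
The object $\Conv(\one)$ of $\PH(Z)$ is simple, with scalar endomorphisms. The basic part of $\Conv(V)$ is an equivariant direct summand of the form $\Conv(\one)\otimes M(V)$, where $M(V)$ is a finite-dimensional super vector space.
\end{prop}

In particular, the equivariant morphisms $\Conv(\one)\to\Conv(V)$ form the space $M(V)$, and \emph{every nonzero one has an equivariant left inverse}.

\section{Fusion}\label{s:fus}

\subsection{Exterior products}

Let $f_i:\Conv(V_i)\to\Conv(W_i)$, for $i\in I$, be equivariant morphisms, each even or odd. Take one copy of $C$ for each $i$. Then $({}'Z)^I$ is a substack of $Z_I(\bigsqcup_IC)$, and by (K3) we have on it the morphism $\boxtimes f_i$. Its stalks are the tensor products of those of the $f_i$, formed with the sign rule.

\begin{prop}\label{ext}
There is a unique system of morphisms $f_I:P(V_I)\to P(W_I)$, one for each curve, which commutes with transport and restricts to $\boxtimes f_i$ on $({}'Z)^I$.
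\end{prop}

\begin{proof}
Let $z$ be a clean point of the support, on any curve. Cap its germ at $c_i$ in the $i$th copy of $C$. This gives a match $\phi:z\to(z_i)_{i\in I}$ with $z_i\in{}'Z$ clean, and we are forced to set
$$f_{I,z}=\tau_\phi^{-1}\circ\Bigl(\bigotimes f_{i,z_i}\Bigr)\circ\tau_\phi .$$
Two choices of $\phi$ differ by a disjoint union of matches between clean points of $'Z$. So $f_{I,z}$ is well defined by Proposition \ref{hecke}, and it visibly commutes with transport. On a bismooth extension of $\phi$, these maps are the stalks of the pullback of $\boxtimes f_i$. Now apply Lemma \ref{glue}.
\end{proof}

\subsection{Fusion product}

Restrict $f_I$ to the main diagonal, using (K2), and take the untwisted part on $C$. The result commutes with transport, so it is an equivariant morphism
$$\fus_i f_i:\Conv\Bigl(\bigotimes V_i\Bigr)\to\Conv\Bigl(\bigotimes W_i\Bigr).$$
This is the recipe of \cite{GN}: form the exterior product over distinct points, take its middle extension, and restrict to the diagonal.

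Let $\bD$ be the category whose objects are the representations of $\chG$, with
$$\Hom_\bD(V,W)=\Hom_{\PH(Z)}(\Conv(V),\Conv(W)).$$
Thus $\bQ(Z)$ is the idempotent completion of $\bD$.

\begin{prop}\label{tensor}
The product $\fus$ makes $\bD$ a symmetric monoidal category enriched in super vector spaces, and $\Rep(\chG)\to\bD$ a symmetric monoidal functor.
\end{prop}

\begin{proof}
Every identity follows from the uniqueness in Proposition \ref{ext} together with Proposition \ref{transport}(4).

The operation $(f_i)\mapsto f_I$ is compatible with composition and with permutations of $I$, under the sign rule, because $\boxtimes$ is. On the diagonal a permutation acts by the flip of representations. If the $f_i$ come from $\Rep(\chG)$, the induced maps of the sheaves $P(V_I)$ commute with transport, so they are $f_I$, and $\fus f_i$ comes from $\otimes f_i$. Likewise the system attached to $(f,\id_\one)$ is the pullback of the system attached to $f$, whence $f\fus\id_\one=f$.

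For associativity, consider the system attached to $(f,g,h)$ on $C\sqcup C$, with the first two points on the first copy and the third on the second. At clean points, and hence everywhere, it is the exterior product of the systems attached to $(f,g)$ and to $h$. Its restriction to $c_1=c_2$ is therefore $(f\fus g)\boxtimes h$ on $({}'Z)^2$. That restriction commutes with transport on all curves, so it is the system attached to $(f\fus g,h)$. Restricting further, we find that the triple product equals $(f\fus g)\fus h$. In the same way it equals $f\fus(g\fus h)$.
\end{proof}

\section{Tannakian formalism}\label{s:tan}

\subsection{The algebra}

Put $R=\bigoplus_V M(V)\otimes V^*$, the sum being over the irreducible representations. Then $\Hom_\bD(\one,V)=(R\otimes V)^\chG$, functorially in $V\in\Rep(\chG)$. By Proposition \ref{tensor}, fusion makes $R$ a supercommutative algebra on which $\chG$ acts by automorphisms. The dual of a representation remains its dual in $\bD$, so
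\begin{equation}\label{hom}
\Hom_\bD(V,W)=(R\otimes\Hom_\BC(V,W))^\chG ,
\end{equation}
and both composition and fusion are given by multiplication in $R$.

A nonzero homogeneous $\chG$-stable ideal contains the coefficients of some nonzero homogeneous morphism $\one\to V$. This morphism has a left inverse, so the ideal contains $1$. The ideal generated by the odd elements consists of nilpotents, and must therefore be zero. We conclude that $R$ is even and commutative, and has no $\chG$-stable ideals other than $0$ and $R$. In particular $\bD$ is an ordinary symmetric monoidal category.

\subsection{The associated subgroup}

The next lemma is well known; compare \cite{B}.

\begin{lem}
We have $\Spec R\simeq\chG/\chH$ for a reductive subgroup $\chH\subset\chG$.
\end{lem}

\begin{proof}
Since $R$ has countable dimension, it has a $\BC$-point $x$. The orbit map gives an equivariant homomorphism $R\to\BC[\chG]$, which is injective because its kernel is stable. Let $\chH$ be the stabilizer of $x$. As $\chG$ is noetherian, there is a finitely generated stable subalgebra $R_1$ such that the image of $x$ in $\Spec R_1$ has stabilizer $\chH$. Its orbit $\chG/\chH$ is open and dense in $\Spec R_1$.

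The ideal of the complement of this orbit is nonzero and stable. It therefore generates the unit ideal in $R$, and so in every sufficiently large finitely generated stable subalgebra $R_2$. Thus $\Spec R_2$ maps to $\chG/\chH$. The orbit of $x$ is a section of this map, so it is closed as well as dense, and $\Spec R_2=\chG/\chH$. Hence $R=\BC[\chG/\chH]$ and $\chG/\chH$ is affine. By Matsushima's criterion \cite{M}, $\chH$ is reductive.
\end{proof}

Evaluation at $x$ turns \eqref{hom} into
$$\Hom_\bD(V,W)=\Hom_\chH(V,W),$$
compatibly with composition and tensor products. Every representation of $\chH$ is a summand of the restriction of a representation of $\chG$. Passing to idempotent completions, we obtain a tensor equivalence $\bQ(Z)\simeq\Rep(\chH)$ which takes $\Conv$ to restriction. Changing $x$ conjugates $\chH$.

\subsection{Connectedness}

If $F_i\in\bQ(Z)$ is the image of an idempotent $e_i$, write $F_I$ for the image of $e_I$ on $Z_I(C)$. At an untwisted clean point, the stalk of $F_I$ is the tensor product of the stalks of the $F_i$ at the capped germs. On the diagonal, the untwisted part of $F_I$ restricts to $\fus F_i$.

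\begin{lem}\label{supp}
If a constructible complex is ULA over a smooth analytic curve, the support of its restriction to a fiber is the fiber of its support.
\end{lem}

\begin{proof}
Local acyclicity identifies each stalk with the cohomology of the complex on the Milnor fiber. In particular, no component of the support lies in a fiber. At a general point of a component of the fiber of the support, a transverse slice meets the support in a curve. The Milnor fiber then reduces to a nonempty finite set of general points of the support, so the stalk is nonzero.
\end{proof}

\begin{prop}
The group $\chH$ is connected.
\end{prop}

\begin{proof}
Let $F\in\bQ(Z)$ correspond to a representation of $\pi_0(\chH)$. We first show that no point of its support has a pole. Having a pole is an open condition, so otherwise there is a clean point $z$ with a pole of order $r\geq1$ at which $F$ has a nonzero stalk. Restrict $z$ to a small coordinate disc around its marked point, and trivialize the $S$-bundle on the punctured disc. Pull back along the maps
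$$t\longmapsto t^n-s^n,$$
for small $s$, and cap in $C$. We obtain a holomorphic family of untwisted quasimaps $z_s$, marked at the $n$ roots of $t^n-s^n$.

For $s\neq0$, the germ of $z_s$ at each marked point is isomorphic to that of $z$. So $z_s$ lies in the support of $F_I$, where $|I|=n$ and all $F_i=F$. Apply Lemma \ref{supp} to the restriction of $F_I$ to the $s$-disc in $C^n$. It shows that $z_0$ lies in the support of $F^{\fus n}$. But $z_0$ has a pole of order $nr$, whereas all the powers $F^{\fus n}$ are sums of copies of finitely many simple objects, each with poles of bounded order. This is a contradiction for large $n$.

Now suppose that $F$ is irreducible and nontrivial. By Proposition \ref{basic} its basic part is zero. The general points of its supports are thus clean, without a pole, and outside the basic stratum. So $\sigma(c)\in X\setminus\oX$ on the support of $F$. The dual $F^*$ has no poles either. Hence the exterior product $F_I$ of $F$ and $F^*$ is supported on the closed substack where $\sigma$ has no poles and $\sigma(c_1)\notin\oX$. It follows that $F\fus F^*$ vanishes on the basic stratum. This is impossible, because it contains $\Conv(\one)$. So $\pi_0(\chH)$ has no nontrivial irreducible representation.
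\end{proof}

This proves Theorem \ref{main}.

\subsection{Subquotients}\label{s:subq}

It remains to compare the two definitions of $\bQ(Z)$.

\begin{prop}
Every subobject $F\subset\Conv(V)$ in $\PH(Z)$ is a direct summand.
\end{prop}

\begin{proof}
Separating the even and odd parts of the local systems $L_Y$ splits $\Conv(V)$ equivariantly. So we may assume that $F$ lies in one of the two parts, and in particular has homogeneous stalks.

Lemma \ref{glue} and Proposition \ref{hecke} cover subsheaves. The construction of Sect.~\ref{s:fus}, applied to the subspaces $F_{z_1}\otimes\bH_{z_2}(W)$, therefore gives an equivariant subobject $F\fus W\subset\Conv(V\otimes W)$. As in Proposition \ref{tensor}, we have $F\fus\one=F$ and $(F\fus W)\fus W'=F\fus(W\otimes W')$. Moreover, if $f$ maps $F$ into $F'$ and $g\in\Hom_\bD(W,W')$, then $f\fus g$ maps $F\fus W$ into $F'\fus W'$.

Suppose $F\neq0$. The identity of $V$ is the composite $V\to V\otimes V^*\otimes V\to V$ of coevaluation and evaluation. So the evaluation $F\fus V^*\to\Conv(\one)$ is nonzero, and $F\fus V^*$ has a nonzero basic part. By Proposition \ref{basic} there is a nonzero morphism $\Conv(\one)\to F\fus V^*$. Its adjoint is a nonzero endomorphism of $\Conv(V)$ with image in $F$. Since $\End_\chH(V)$ is semisimple, $F$ contains a nonzero summand of $\Conv(V)$.

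Choose a maximal summand contained in $F$. The preceding paragraph shows that $F$ meets a complement of it in zero, so it equals $F$.
\end{proof}

\part{Proofs}

Here we prove the four propositions of Sect.~\ref{s:loc}. Sect.~\ref{s:surg} constructs the transport. Sect.~\ref{s:hecke} compares it with generic-Hecke equivariance. Sect.~\ref{s:basic} computes it on the basic stratum.

\section{Surgery}\label{s:surg}

\subsection{Extending a match}

\begin{lem}\label{extend}
Let $T_0\subset T$ be a closed embedding of germs. Let $z$ be a family over $T$, let $z'$ be a family over $T_0$ on a curve $C''$, and let $\phi:z|_{T_0}\to z'$ be a match. Then $z'$ and $\phi$ extend over $T$.
\end{lem}

\begin{proof}
Extend the isomorphism between the germs of curves, by extending the functions which define it. Use it to carry the data of $z$ to small closed discs around $\Sing(z'_0)$ in $C''$. On a component of $C''$ with no singular point, choose any disc, trivialize the $S$-bundle on it, and extend it trivially over $T$. We have now extended $z'$ on the discs.

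Let $B$ be the closure of their complement, and $\gamma$ its boundary. Both have Stein neighborhoods. By Grauert's theorem, the $S$-bundle of $z'$ near $B\times T_0$ is isomorphic to the pullback of its fiber at $0$. Extend it over $T$ as this pullback. Likewise, the $S$-bundle near $\gamma\times T$ coming from the discs is isomorphic to the pullback of its fiber at $0$.

The gluing isomorphism near $\gamma\times T_0$ now has the form $g\exp(\xi)$. Here $g$ is its value at $0$, and $\xi$ is a section of the adjoint bundle which vanishes at $0$. Extend $\xi$ over $T$ by Theorem B, and glue.
\end{proof}

\subsection{Proof of Proposition \ref{transport}(1)}

We treat any finite number of families $z^1,\dots,z^r$ over $T_0$, each matched with $z^1$, and extend them so that all become smooth.

Choose a germ $U_k$ of a smooth chart through the point $z^k_0$. By Lemma \ref{extend} for $\{0\}\subset U_k$, the tautological family over $U_k$ is the $k$th member of a matched system over $U_k$, which agrees with the given one at $0$. Joining $T_0,U_2,\dots,U_r$ at their base points, we get a matched system over a germ $T_1$.

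Its first member lifts to a map $T_1\to U_1$. Factor this through a closed embedding $T_1\subset T=U_1\times(\BC^m,0)$. Extend $z^1$ by the projection to $U_1$, so that it is smooth, and extend the other members by Lemma \ref{extend}. Each $z^k$ is then surjective on tangent spaces, since it restricts to a chart on $U_k$.

We check the infinitesimal criterion for $z^k$. Let $A\to A/J$ be a small extension of Artin local $\BC$-algebras, let $t\in T(A/J)$, and let $y$ be a lift of $z^k(t)$ to $A$. By Lemma \ref{extend}, $z^1(t)$ lifts to $A$. As $z^1$ is smooth, $t$ lifts to some $\tilde t\in T(A)$. The two lifts $z^k(\tilde t)$ and $y$ differ by an element of the tangent space tensored with $J$. Surjectivity on tangent spaces lets us correct $\tilde t$ so that they agree. Thus $z^k$ is smooth. \qed

\subsection{Proof of Proposition \ref{transport}(2)--(4)}

Consider a bismooth match over $T$. Modifications at the marked points, and the condition that they remove the poles, involve only the matched germs. So the two base changes of $\widetilde Z_I$ to $T$ are the same space $\widetilde T$, carrying the same Satake sheaf $\CA$. The open subset $\widetilde T^\circ$ on which the modified quasimap lies in $\Bun_S$ is also the same for both, since neither family has singular points outside the germs.

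Write $\delta=\bigoplus\delta_n$ according to the dimension $n$ of the component of $\Bun_S$. Smooth-locally on $\widetilde Z_I$, the complex $(\hr)^*\delta_n\otimes\CA$ is an exterior product. As $T$ is smooth over the space of quasimaps, the pullback of this complex to $\widetilde T$ is, up to a shift, the middle extension of $\CA$ from a union of components of $\widetilde T^\circ$.

The same holds for the second family. On $\widetilde T^\circ$ the two indices $n$ differ by a constant, determined by the relative dimensions of the two smooth maps. Hence there is a unique isomorphism between the two pullbacks of $(\hr)^*\delta\otimes\CA$ with the following property:

\smallskip
$(*)$ it respects the decompositions by $n$, and is the identity on $\widetilde T^\circ$.

\smallskip\noindent
Its direct image on $T$ is $\theta$. Smooth pullback is exact up to a shift, so $\theta$ preserves the perverse filtrations up to a shift. For a smooth correspondence this is the construction of the equivariant structure. This proves (2).

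Property $(*)$ is preserved by pullback along any map between bismooth matches, whether or not that map is smooth. By proper base change, so is $\theta$. Given two bismooth extensions of one match $\phi$ of points, join them at their base points and embed the result in a third, by (1). We see that the map $H^*(K)_z\to H^*(K)_{z'}$ depends only on $\phi$. So does its associated graded $\tau_\phi$, which proves (3).

Naturality in $V_I$ and compatibility with permutations follow from $(*)$. For composition, use an extension on which three matched families are all smooth. For disjoint unions, use a product of bismooth matches. Finally, passing to a diagonal, lowering the bound on the poles, and forbidding a pole at one marked point are base changes to closed substacks defined by conditions on the germs. They preserve bismoothness and $(*)$. This proves (4). \qed

\subsection{Proof of Proposition \ref{clean}}

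Let $Y$ be a support on the curve $C'$. By (K2), its general point has distinct marked points. Over a dense open subset of $Y$ the singular sets form a finite covering. Suppose that a point $z$ of this subset has a defect $u$. Then all nearby points of $Y$ have a defect near $u$.

Cap the germ at $u$ in one copy of $C'$, and the remaining germs in another. This matches $z$ with a point of $Z_I(C')\times Z_\emptyset(C')$. Extend the match to a bismooth one. By (K3), the pullback of $P(V_I)$ is, up to shifts, the pullback of $P(V_I)\boxtimes\delta$. The latter is a middle extension from the locus where the second quasimap has no defects. But $\IC(Y,L_Y)$ gives a nonzero summand supported outside this locus, a contradiction. \qed

\section{Generic-Hecke action}\label{s:hecke}

\subsection{Proof of Proposition \ref{hecke}}

A local morphism is equivariant by Proposition \ref{transport}(2). Conversely, let $f$ be equivariant. Call a match $\phi:z\to z'$ of clean points of $'Z$ \emph{good} if $\tau_\phi f_z=f_{z'}\tau_\phi$. Good matches are closed under composition and inversion. We have two sources of them.

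\smallskip\noindent
(a) \emph{In a holomorphic family of matches $z\to z_s$, with $z$ fixed and connected base, if one member is good then all are.} Indeed, transport makes the pulled back cohomology sheaves constant, and a morphism of constant sheaves is constant.

\smallskip\noindent
(b) \emph{A modification of the $S$-bundle at a nonsingular point $y$ by a cocharacter $\mu$ of $S^0$ gives a good match.} Indeed, consider all modifications at $y$ whose relative position is the $S(\CO)$-double coset of $\mu(t)$. They form a correspondence each of whose projections is a fiber bundle over the locus where $y$ is nonsingular. The fibers are $S(\CO)$-orbits in the affine Grassmannian of $S$. So this is a smooth correspondence.

\subsubsection{Fixed germ of the curve}
Suppose that $\phi$ is the identity on a disc $\Delta\subset C$ around the marked point $c$. The quasimaps $z$ and $z'$ give $S$-bundles on $C\setminus c$, and $\phi$ identifies them on $\Delta\setminus c$. Both $\Gamma$-bundles are trivial, so we may reduce both bundles to $S^0$ compatibly with $\phi$.

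The obstruction to extending $\phi$ to a $C^\infty$ isomorphism over $C\setminus c$, after shrinking $\Delta$, lies in
$$H^2(C,\Delta;\pi_1(S^0))=\pi_1(S^0).$$
A modification as in (b) changes it by $\pm[\mu]$, and every class in $\pi_1(S^0)$ is represented by a cocharacter. So we may assume that $\phi$ extends.

We then have two holomorphic structures $\bar\partial_0$ and $\bar\partial_1$ on one $C^\infty$ bundle, which agree near $c$. There is no integrability condition on a curve (compare \cite{AB}). The operators $(1-s)\bar\partial_0+s\bar\partial_1$, for $s\in\BC$, therefore define a holomorphic family of clean untwisted quasimaps $z_s$, each matched with $z$. The match is the identity at $s=0$ and is $\phi$ at $s=1$. By (a), $\phi$ is good.

\subsubsection{Moving the germ}
In general, $\phi$ covers an embedding $\iota$ of a small disc $\Delta$ around $c$ into $C$. After shrinking $\Delta$, we can join the inclusion to $\iota$ by a finite chain of holomorphic families of embeddings $\iota_s$. To do so, move the center by translations in coordinate charts, and then deform the resulting change of coordinate to its linear part and to the identity.

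Cap $z|_\Delta$ along the $\iota_s$, using one fixed trivialization near the boundary. We get a chain of families of matches $\phi_s:z\to z_s$. The initial match is good by the previous case, and so the final one, $\phi_1$, is good by (a). The match $\phi\phi_1^{-1}$ is the identity on the germ of the curve, so it is good as well. Hence $\phi$ is good.

\subsubsection{Subsheaves}
For an equivariant subsheaf $F$, call $\phi$ good if $\tau_\phi(F_z)=F_{z'}$. By (K1), $F$ is a summand of the underlying perverse sheaf. A summand of a constant sheaf on a connected base is constant, so (a) holds. The rest of the argument is unchanged. \qed

\section{The basic stratum}\label{s:basic}

\subsection{The multiplicity space}

Any two points of the basic stratum, on any curves, can be matched. Moreover, any family of such points is locally matched with a constant family. So the cohomology sheaves of $P(V)$, and of each of its summands, are locally constant on the basic stratum. It follows that the basic part of $P(V)$ is the middle extension of a local system $L$ defined on the whole stratum. A bismooth match identifies the preimages of the basic strata, so transport preserves the basic part and its complement.

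Let $M(V)$ be the fiber of $L$ at one point. A match of this point with itself consists of a change of coordinate and a germ of a map to $S$. If the value of that map at the marked point lies in $S^0$, the match is joined to the identity by holomorphic families, and so acts trivially. Thus $\Gamma$ acts on $M(V)$. On every curve, transport identifies $L$ with the twist of $M(V)$ by the fiber of the $\Gamma$-bundle at the marked point.

\begin{lem}\label{trivial}
The action of $\Gamma$ on $M(V)$ is trivial.
\end{lem}

\begin{proof}
Suppose that $s\in S$ has an eigenvalue $\zeta\neq1$ on $M(V)$. Let $E$ be an elliptic curve. Consider the flat $S$-bundle on $E$ with monodromies $(s,1)$, and let $\CP_\Gamma$ be its $\Gamma$-bundle. Let $\chi$ be the rank one local system on $E$ with monodromies $(\zeta,1)$. It is a summand of the twist of $M(V)$ by $\CP_\Gamma$, and $H^*(E,\chi^{-1})=0$.

Add to each quasimap on $E$ an isomorphism of its generic $\Gamma$-bundle with $\CP_\Gamma$. By (K4), this defines finite coverings of open and closed parts of the supports of $\delta$ and $K(V)$, and these coverings are compatible with the convolution diagram. Let $\delta'$ and $K'$ be the pullbacks. The flat bundle shows that $\delta'\neq0$. We compute $H^*(K'\otimes\chi^{-1})$ in two ways, where $\chi$ is pulled back by the marked point.

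On the covering, $L$ is the pullback from $E$ of the twist of $M(V)$ by $\CP_\Gamma$. By (K1), $K'$ therefore has as a summand a shift of $\chi\boxtimes\delta''$, where $\delta''$ is the part of $\delta'$ belonging to one component. So $H^*(K'\otimes\chi^{-1})$ contains $H^*(E)\otimes H^*(\delta'')$. This is nonzero, because $H^0(\delta'')$ contains the constant section $1$.

On the other hand, we may compute on the convolution space and push forward along $\hr$. This gives
$$H^*(K'\otimes\chi^{-1})=H^*\bigl((\chi^{-1}\boxtimes\delta')\otimes\hr_*\CA(V)\bigr).$$
The map $\hr$ is a fiber bundle with connected structure group $G(\CO)\rtimes\Aut(\CO)$, and $\CA(V)$ is equivariant. Hence $\hr_*\CA(V)$ has finitely many nonzero cohomology sheaves, all constant. The right side is thus built from copies of $H^*(E,\chi^{-1})\otimes H^*(\delta')$, and it vanishes. This is a contradiction.
\end{proof}

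\subsection{Proof of Proposition \ref{basic}}

By Lemma \ref{trivial}, transport identifies $L$ with the constant local system with fiber $M(V)$, and the identification does not depend on the matches used. Taking middle extensions, we identify the basic part of $\Conv(V)$ with $\Conv(\one)\otimes M(V)$, compatibly with transport. By Proposition \ref{hecke}, this identification and the projection to the basic part are equivariant.

Finally, $M(\one)=\BC$, and any two basic points can be matched. So an equivariant subsheaf or endomorphism of $\Conv(\one)$ is determined by its stalk at a single basic point. Hence $\Conv(\one)$ is simple and has only scalar endomorphisms. \qed

\end{document}
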